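\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\Hp}[1]{(H4$_{#1}$)}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{The High-SNR Remainder of the Fading Wyner Model\\ and Dyson's Singularity on the Strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the per-cell sum-rate capacity of a linear cellular network in which each of the $K$ users of a cell reaches $d+1$ base stations. Levy, Zeitouni and Shamai expressed it through a Lyapunov exponent and showed that it equals $\log\rho+\mathrm{const}+o(1)$ at high SNR $\rho$. We give a Lyapunov formula that holds, together with its high-SNR limit, for every stationary ergodic fading of finite capacity. We then determine the $o(1)$ term when different cells fade independently. For all $d$ and $K$, under a second logarithmic moment, it equals $2\sigma^2/\log\rho+o(1/\log\rho)$. Here $\sigma^2$ is the total variance attached to the vanishing Lyapunov exponents of the noiseless recursion. If $\sigma=0$ and some power moments are finite, the term decays like a power of $\rho$. The underlying spectral result is Dyson's singularity, with its exact constant, on a strip of any width. For symmetric Rayleigh fading and $K=1$, the slow $1/\log\rho$ decay occurs exactly when $d$ is odd. Examples show that the moment exponents are optimal and that ergodicity alone gives no rate.
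\end{abstract}

\section{Introduction}

When the base stations of a cellular network decode jointly, the uplink becomes a single multi-antenna channel. In Wyner's model \cite{Wyner} each user is heard by a few neighbouring stations, so the channel matrix $H$ is banded. With fading, $HH^\dagger$ is a random operator on a strip. At high SNR the capacity is usually replaced by an affine function of $\log\rho$. This paper asks when that approximation is valid and how accurate it is.

Levy, Zeitouni and Shamai \cite{LZS} used a Thouless formula to write the capacity as a Lyapunov exponent, and they obtained the affine approximation with an error $o(1)$. They assume ergodic fading, a moment of order $1+\varepsilon$ for the logarithm of every diagonal of $H$, and invertibility of the outermost diagonal of $HH^\dagger$. The two-diagonal case is also treated in \cite{LSSZ}. Hachem, Hardy and Shamai \cite{HHS} later described the capacity at fixed SNR by a matrix recursion, under a logarithmic moment only. Their high-SNR theorem requires Markov fading, non-square blocks and regularity conditions. None of these high-SNR theorems gives a rate.

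The rate is governed by the small singular values of $H$, which are well understood when $H$ is bidiagonal. Dyson \cite{Dyson} found an example in which the proportion of singular values below $\varepsilon$ is of order $1/\log^2\varepsilon$. Kotowski and Vir\'ag \cite{KV} proved this under a second logarithmic moment. For bounded coefficients, De Moor, Sadel and Schulz-Baldes \cite{DSS} obtained an error term, and also the exact power law away from the critical case. Closely related Lyapunov exponents are expanded in \cite{GG,CGGH}, and Narula \cite{Narula} computed the capacity for two Rayleigh diagonals. All these results concern $2\times2$ transfer matrices. For several coupled chains, Brouwer, Mudry and Furusaki \cite{BMF} argued on physical grounds that the singularity depends on the parity of the number of chains. We know of no earlier proof of Dyson's asymptotics when the noiseless transfer matrices do not commute.

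We improve the main theorem of \cite{LZS} in two ways. First, we remove all its hypotheses except ergodicity and finiteness of the capacity. Second, for independent cells we find the term that follows the power offset, for all $d$ and $K$. No density, irreducibility or simplicity of the Lyapunov spectrum is assumed. The counting of singular values of one chain by oscillations of a random walk is taken from \cite{KV}, and the limit theorems for matrix products from \cite{BQ,BQbook,CDJ}. The new step is a reduction of the strip to single chains, one for each vanishing Lyapunov exponent.

Section \ref{sec:problem} sets up the model and Section \ref{sec:main} states the results. Section \ref{sec:reform} restates the remainder in terms of the density of states. Section \ref{sec:cases} treats Rayleigh fading and the optimality of the hypotheses. Background and the longer proofs are in the Appendix.

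\section{Problem statement}\label{sec:problem}

We use the model of \cite{LZS}. There are $m$ single-antenna base stations and $m+d$ cells with $K$ users each, where $d,K\ge1$. The channel matrix $H_m$ has size $m\times K(m+d)$. Its $(i,j)$ block is a row vector $\zeta_{i,j}\in\C^K$ if $i\le j\le i+d$, and is zero otherwise.

The fading of cell $j$ is the $(d+1)\times K$ matrix $\zeta^j$ with rows $\zeta^j_t=\zeta_{j-d+t,j}$, $0\le t\le d$. We write $\zeta$, with rows $\zeta_0,\dots,\zeta_d$, for a generic copy. If $u\in\C^m$ is a row vector extended by zeros, then
\begin{equation}\label{eq:uH}
(uH_m)_j=\sum_{t=0}^d u_{j-d+t}\,\zeta^j_t,\qquad 1\le j\le m+d .
\end{equation}
For $\lambda\ge0$ let $G_m(\lambda)=H_mH_m^\dagger+\lambda\Id$. With the channel known at the receiver, the per-cell sum-rate capacity at SNR $\rho$ is
\[
\Capa_m(\rho)=\frac1m\E\log\det(\Id+\rho H_mH_m^\dagger)=\log\rho+\frac1m\E\log\det G_m(1/\rho).
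\]

We use the Euclidean norm $|\cdot|$ for vectors and the operator norm $\|\cdot\|$ for matrices. Set
\[
Y=\log^+\|\zeta\|+\bigl|\log|\zeta_0|\bigr|+\bigl|\log|\zeta_d|\bigr| ,
\]
and let $Y_j$ be the same function of $\zeta^j$. Each statement uses some of the following hypotheses.
\begin{itemize}
\item (H1) The sequence $(\zeta^j)$ is stationary and ergodic.
\item (H2) $\E\log^+\|\zeta\|<\infty$.
\item (H3) The $\zeta^j$ are i.i.d. The entries of a single $\zeta^j$ may be dependent.
\item \Hp{p} $\E Y^p<\infty$, where $p>1$.
\item \Hp{\exp} $\E e^{aY}<\infty$ for some $a>0$.
\end{itemize}
The moment hypothesis of \cite{LZS} implies \Hp{1+\varepsilon}.

\section{Main results}\label{sec:main}

\subsection{Ergodic fading}

Let $e_0,\dots,e_d$ be the canonical basis of $\C^{d+1}$, and let $\mathcal E$ be the full exterior algebra of $\mathrm{span}(e_0,\dots,e_{d-1})$. Define a linear map $\iota:\bigwedge\C^{d+1}\to\mathcal E$ by
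\[
\iota(e_0\wedge e_{i_1}\wedge\dots\wedge e_{i_k})=e_{i_1-1}\wedge\dots\wedge e_{i_k-1},
\]
and let $\iota$ vanish on the basis vectors that do not contain $e_0$.

For cell $j$, let $h_0=\sqrt\lambda\,e_0$ and let $h_1,\dots,h_K$ be the columns of $\zeta^j$. For $J\subset\{0,\dots,K\}$, let $h_J$ be the exterior product of the $h_k$, $k\in J$, in increasing order. Put
\[
V_{j,J}\,w=\iota(w\wedge h_J)\quad(w\in\mathcal E),\qquad
T_j(\lambda)X=\sum_J V_{j,J}\,X\,V_{j,J}^\dagger .
\]
The map $T_j(\lambda)$ acts on the degree-preserving endomorphisms $X$ of $\mathcal E$, which form a space of dimension $\binom{2d}{d}$. Its entries are polynomials in $\lambda$, $\zeta^j$ and $\overline{\zeta^j}$, so no inverse appears. For $d=K=1$,
\[
T(\lambda)=\begin{pmatrix}\lambda+|\zeta_0|^2&1\\ \lambda|\zeta_1|^2&|\zeta_1|^2\end{pmatrix}.
\]
Under (H1) and (H2), the top Lyapunov exponent
\[
\gamma(T(\lambda))=\lim_{n\to\infty}\frac1n\E\log\|T_n(\lambda)\cdots T_1(\lambda)\|
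\]
exists in $[-\infty,\infty)$.

\begin{thm}\label{thm:ergodic}
Assume (H1). If (H2) fails, then $\Capa_m(\rho)=\infty$ for all $m$ and $\rho$. If (H2) holds, then:
\begin{enumerate}
\item For every $\lambda\ge0$, $\frac1m\E\log\det G_m(\lambda)\to\gamma(T(\lambda))$. In particular,
\[
\Capa_m(\rho)\xrightarrow[m\to\infty]{}\Capa(\rho):=\log\rho+\gamma(T(1/\rho)).
\]
\item As $\rho\to\infty$, $\Capa(\rho)-\log\rho$ decreases to $\gamma(T(0))$. Moreover,
\[
\gamma(T(0))\ge2\max(\E\log|\zeta_0|,\E\log|\zeta_d|).
\]
\end{enumerate}
\end{thm}

The proof is in Appendix \ref{app:ergodic}. The lower bound in point 2 is the one found in \cite{LZS}.

\begin{cor}
Assume (H1) and (H2). An expansion $\Capa(\rho)=\log\rho+\mathrm{const}+o(1)$ holds if and only if $\gamma(T(0))>-\infty$. In that case the high-SNR slope is $1$ and the power offset is $(\log K-\gamma(T(0)))/\log2$.
\end{cor}

When $\gamma(T(0))$ is finite, we define the \emph{remainder}
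\[
R(\rho)=\Capa(\rho)-\log\rho-\gamma(T(0))\ge0 .
\]

\subsection{Independent cells}

Assume (H3) and one of the hypotheses (H4), so that $\gamma(T(0))$ is finite. Let $\zeta(z)=\sum_t z^t\zeta_t$, a row of $K$ polynomials. Let $P$ be the non-random monic polynomial of largest degree that almost surely divides all of them. Write $q=\deg P$ and $\zeta(z)=P(z)\tilde\zeta(z)$. If $\zeta$ has a density, then $P=1$.

Under \Hp{2} we define a constant $\sigma\ge0$ as follows.
\begin{itemize}
\item If $q=d$, or if $\zeta$ has rank at least two with positive probability, then $\sigma=0$.
\item Otherwise $\tilde\zeta^j(z)=c^j(z)w_j$, where $w_j$ is a unit row vector and $c^j(z)=\sum_t c^j_tz^t$ has degree $d'=d-q$. Let $A_j$ be the companion matrix
\[
A_j(u_0,\dots,u_{d'-1})=\Bigl(u_1,\dots,u_{d'-1},\,-\sum_{t<d'}c_t^ju_t/c^j_{d'}\Bigr).
\]
Let $\gamma_1\ge\dots\ge\gamma_{d'}$ be the Lyapunov exponents of $(A_j)$, and let $\kappa_i(n)$ be the logarithm of the $i$-th largest singular value of $A_n\cdots A_1$. We show in Appendix \ref{app:walks} that
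\begin{equation}\label{eq:sigma}
\frac1n\sum_{i:\,\gamma_i=0}\kappa_i(n)^2
\end{equation}
converges in law. We define $\sigma^2$ as the mean of the limit law.
\end{itemize}
Thus $\sigma=0$ if no exponent vanishes. If only $\gamma_i$ vanishes, $\sigma^2$ is the variance in the central limit theorem for $\kappa_i(n)$.

\begin{thm}\label{thm:iid}
Assume (H3), and let $\rho\to\infty$.
\begin{enumerate}
\item Under \Hp{p} with $1<p<2$, $R(\rho)=o\bigl((\log\rho)^{1-p}\bigr)$.
\item Under \Hp{2},
\[
\Capa(\rho)=\log\rho+\gamma(T(0))+\frac{2\sigma^2}{\log\rho}+o\Bigl(\frac1{\log\rho}\Bigr).
\]
\item Suppose that $\sigma=0$. Under \Hp{p} with $p\ge2$, $R(\rho)=o\bigl((\log\rho)^{1-p}\bigr)$. Under \Hp{\exp}, $R(\rho)=O(\rho^{-a})$ for some $a>0$.
\end{enumerate}
\end{thm}

Under \Hp{\exp} there is therefore no intermediate behaviour: the remainder is either asymptotic to a positive multiple of $1/\log\rho$ or polynomially small. For $d=K=1$, point 2 is essentially the theorem of \cite{KV}, and \cite{DSS} is more precise when the coefficients are bounded above and below.

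\section{Reformulation through the density of states}\label{sec:reform}

For an interval $I$ of base stations, let $\cN_I(L)$ be the number of eigenvalues not exceeding $e^{-2L}$ of the principal submatrix of $HH^\dagger$ indexed by $I$. Write $\cN_m=\cN_{[1,m]}$. By interlacing, adding one station to $I$ increases $\cN_I$ by $0$ or $1$.

If $I$ and $I'$ are adjacent, the block that couples them has rank at most $d$. Hence
\begin{equation}\label{eq:add}
|\cN_{I\cup I'}-\cN_I-\cN_{I'}|\le d .
\end{equation}
Under (H1), $\E\cN_m+d$ is therefore subadditive and $\E\cN_m-d$ is superadditive. So $\nu(L)=\lim_m\E\cN_m(L)/m$ exists, and
\begin{equation}\label{eq:nu}
\Bigl|\nu(L)-\frac1m\E\cN_m(L)\Bigr|\le\frac dm\qquad\text{for all }m\text{ and }L .
\end{equation}
The number $\nu(L)$ is the proportion of singular values of $H$ in $[0,e^{-L}]$.

\begin{prop}\label{prop:integral}
Assume (H1), (H2) and $\gamma(T(0))>-\infty$. With $L=\frac12\log\rho$,
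\begin{equation}\label{eq:integral}
R(\rho)=\int_\R\frac{2\,\nu(l)}{1+e^{2(L-l)}}\,dl .
\end{equation}
\end{prop}

\begin{proof}
Let $0<\lambda'<\lambda=1/\rho$. For $x\ge0$,
\[
\log\frac{x+\lambda}{x+\lambda'}=\int_x^\infty\Bigl(\frac1{y+\lambda'}-\frac1{y+\lambda}\Bigr)dy .
\]
Average over the eigenvalues $x$ of $H_mH_m^\dagger$ and take expectations. Let $m\to\infty$, using Theorem \ref{thm:ergodic} and dominated convergence. Then let $\lambda'\downarrow0$, using monotone convergence, and substitute $y=e^{-2l}$.
\end{proof}

\begin{thm}\label{thm:dos}
Assume (H3), and let $L\to\infty$.
\begin{enumerate}
\item Under \Hp{p} with $1<p<2$, $\nu(L)=o(L^{-p})$.
\item Under \Hp{2}, $L^2\nu(L)\to\sigma^2/2$.
\item Suppose that $\sigma=0$. Under \Hp{p} with $p\ge2$, $\nu(L)=o(L^{-p})$. Under \Hp{\exp}, $\nu(L)=O(e^{-aL})$ for some $a>0$.
\end{enumerate}
\end{thm}

Point 2 is Dyson's singularity on the strip. The theorem is proved in Appendices \ref{app:count}--\ref{app:dos}.

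\begin{proof}[Proof of Theorem \ref{thm:iid}]
The kernel in \eqref{eq:integral} differs from $2\cdot\mathbf 1_{\{l>L\}}$ by at most $2e^{-2|l-L|}$. Since $\nu$ is non-increasing and at most $1$,
\[
R(\rho)=2\int_L^\infty\nu(l)\,dl+O\bigl(\nu(L/2)+e^{-L}\bigr).
\]
Insert Theorem \ref{thm:dos} and $L=\frac12\log\rho$.
\end{proof}

\section{Results for particular cases}\label{sec:cases}

\subsection{Rayleigh fading}

We first give a criterion for $\sigma>0$. It is proved in Appendix \ref{app:positive}.

\begin{prop}\label{prop:positive}
Assume (H3) and \Hp{2}, that $q<d$, and that $\zeta$ has rank one almost surely. Suppose that some $\gamma_i$ vanishes and that, with positive probability, $c^1(z)$ has no zero on the unit circle. Then $\sigma>0$.
\end{prop}

\begin{prop}\label{prop:rayleigh}
Assume (H3). Let the entries of $\zeta$ be independent centered circular Gaussians, those of $\zeta_t$ having variance $\alpha_t^2>0$.
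\begin{enumerate}
\item Let $K=1$ and $\alpha_t=\alpha_{d-t}$ for all $t$. If $d$ is odd, then $\sigma>0$ and $R(\rho)\sim2\sigma^2/\log\rho$. If $d$ is even, then $R(\rho)=O(\rho^{-a})$ for some $a>0$.
\item Let $K\ge2$. Then $R(\rho)\sim C/\rho$, where
\[
0<C\le\frac{1}{(K(d+1)-2d-1)\min_t\alpha_t^2}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Hypothesis \Hp{\exp} holds and $P=1$.

\emph{Point 1.} The support of $A_1$ consists of all invertible companion matrices. The products of $d$ such matrices are the matrices $\mathsf L^{-1}\mathsf R$, with $\mathsf L$ unit lower triangular and $\mathsf R$ invertible upper triangular. These are dense in $GL_d(\C)$. By Theorem \ref{thm:known}.1 below, the $\gamma_i$ are distinct.

Reversing the order of the coordinates turns $A_1^{-1}$ into the companion matrix of the reversed polynomial, which has the same law as $A_1$. Hence $\gamma_i=-\gamma_{d+1-i}$, and an exponent vanishes exactly when $d$ is odd. Now apply Proposition \ref{prop:positive} and Theorem \ref{thm:iid}.

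\emph{Point 2.} By \eqref{eq:integral}, $\rho R(\rho)$ is positive and non-decreasing. By Theorem \ref{thm:ergodic}.1,
\[
\rho R(\rho)=\lim_m\frac\rho m\E\log\det\bigl(\Id+\rho^{-1}G_m(0)^{-1}\bigr)\le\sup_{m,i}\E\,[G_m(0)^{-1}]_{ii}.
\]
The entry $[G_m(0)^{-1}]_{ii}$ is the inverse squared distance from row $i$ of $H_m$ to the span of the other rows. Keep only the $K(d+1)$ columns that row $i$ occupies. At most $2d$ other rows meet them, and those rows are independent of row $i$. So the squared distance stochastically dominates $\min_t\alpha_t^2$ times a Gamma variable of shape $K(d+1)-2d\ge2$. The inverse of that variable has mean $1/(K(d+1)-2d-1)$.
\end{proof}

The symmetric Wyner model has $d=2$, so its remainder is polynomially small. For $d=K=1$ and $\alpha_0=\alpha_1$ we get $\sigma^2=\mathrm{Var}\log|\zeta_0/\zeta_1|=\pi^2/12$ and $R(\rho)\sim\pi^2/(6\log\rho)$. This agrees with the exact formula of \cite{Narula}.

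\subsection{Optimality of the hypotheses}

Both examples have $d=K=1$. They use the bound $R(e^{2L})\ge\int_L^\infty\nu$, which follows from \eqref{eq:integral}. Let $\epsilon(L)$ be any positive function that tends to $0$.

\emph{The moments.} Let $\zeta^j=e^{-W_j}(1,2)^{\mathsf T}$ with $W_j\ge0$ i.i.d. Then $(uH_m)_j=e^{-W_j}\tilde u_j$, where $\tilde u_j=u_{j-1}+2u_j$. The map $u\mapsto\tilde u$ is injective, has norm at most $3$, and its range has codimension one. Taking $\tilde u$ supported where $W_j\ge L+\log3$ gives $\nu(L)\ge\P(W_1\ge L+\log3)$. Hence
\[
R(e^{2L})\ge\E(W_1-L-\log3)^+ .
\]
Choose $1\le L_k\uparrow\infty$ with $\sum_k\epsilon(L_k)\le1$. Let $W_1=2L_k+\log3$ with probability $\epsilon(L_k)L_k^{-p}$, and $W_1=0$ otherwise. Then \Hp{p} holds and $R(e^{2L_k})\ge\epsilon(L_k)L_k^{1-p}$. So the bounds $o((\log\rho)^{1-p})$ in Theorem \ref{thm:iid} cannot be improved, and point 2 fails under any moment of order less than two.

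\emph{The independence.} Concatenate i.i.d.\ stretches of cells. A stretch consists of $k$ cells with $\zeta=(2,1)^{\mathsf T}$ followed by $k$ cells with $\zeta=(1,2)^{\mathsf T}$, where $k\ge1$ is random with finite mean. The stationary version of this sequence is ergodic, and $\gamma(T(0))$ is finite.

Up to signs, $(uH_m)_j=\zeta_1^j(D_xu)_j$ in the notation of Lemma \ref{lem:scalar} below, and each stretch is a hill of $x$ of height $k\log2$. That lemma gives $\nu(L)\ge\P(k\log2\ge L+\log4)/(2\E k)$. Hence
\[
R(e^{2L})\ge\frac{\E\bigl((k-2)\log2-L\bigr)^+}{2\E k}.
\]
With a law of $k$ chosen as above for $p=1$, this exceeds $\epsilon(L)$ along a sequence $L\to\infty$. So no rate can be added to Theorem \ref{thm:ergodic}.2, even for coefficients in $\{1,2\}$.

\section{Concluding remarks}

The Lyapunov formula for the capacity and its high-SNR limit need only ergodicity and finite capacity. For independent cells, the next term is determined by the fluctuations along the vanishing exponents of the noiseless recursion. It can be of order $1/\log\rho$ only when the fading vectors of all users of a cell are proportional, as they are when $K=1$.

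Two questions remain open here. When $\sigma=0$, we have not identified the best exponent $a$, except in Proposition \ref{prop:rayleigh}.2. Also, Theorem \ref{thm:iid} is restricted to single-antenna base stations, because the irreducibility supplied by Lemma \ref{lem:rigid} can fail with several antennas.

\appendix

\subsection{Background on Lyapunov exponents}\label{app:known}

For an invertible matrix $g$, let $\nn(g)=\log\max(\|g\|,\|g^{-1}\|)$.

Let $\mathsf G$ be the group of real points of a Zariski connected reductive real matrix group. We use the following structure theory \cite[Chapters 6 and 8]{BQbook}. There is an Iwasawa decomposition $\mathsf G=\mathsf K\exp(\mathfrak a)\mathsf U$. Here $\mathsf K$ is compact, $\mathfrak a$ is abelian and diagonalizable over $\R$, and $\mathsf U$ is generated by the positive root spaces. The group $\mathsf K$ acts transitively on the flag variety $\mathcal P$, whose base point we call $\eta_*$. The Iwasawa cocycle $\mathsf a:\mathsf G\times\mathcal P\to\mathfrak a$ is defined by
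\[
gk\in\mathsf K\exp\bigl(\mathsf a(g,k\eta_*)\bigr)\mathsf U\qquad(k\in\mathsf K).
\]
It is continuous and satisfies $|\mathsf a(g,\eta)|\le C(1+\nn(g))$.

Let $g_1,g_2,\dots$ be i.i.d.\ in $\mathsf G$ with law $\mu$. Assume that $\E\,\nn(g_1)<\infty$ and that the support of $\mu$ generates a Zariski dense semigroup. For $\eta_0\in\mathcal P$, put $S_k=\mathsf a(g_k\cdots g_1,\eta_0)$.

\begin{thm}[known results]\label{thm:known}\leavevmode
\begin{enumerate}
\item There is a unique $\mu$-stationary probability $\mathsf m$ on $\mathcal P$. There is $\vec\gamma\in\mathfrak a$ such that, for every $\eta_0$, $S_k/k\to\vec\gamma$ almost surely. Every positive root is strictly positive at $\vec\gamma$.
\item If $\E\,\nn(g_1)^p<\infty$ with $1<p<2$, then $S_k-k\vec\gamma=o(k^{1/p})$ almost surely.
\item If $\E\,\nn(g_1)^2<\infty$, there is a continuous map $\psi:\mathcal P\to\mathfrak a$ such that
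\[
\mathsf a_0(g,\eta):=\mathsf a(g,\eta)-\vec\gamma-\psi(\eta)+\psi(g\eta)
\]
satisfies $\int\mathsf a_0(g,\eta)\,d\mu(g)=0$ for every $\eta$.
\end{enumerate}
\end{thm}

Point 1 is due to Guivarc'h--Raugi and Gol'dsheid--Margulis; see \cite[Chapter 10]{BQbook}. Points 2 and 3 are proved in \cite[Theorem 1(i)]{CDJ} and \cite[Section 4]{BQ} for the norm cocycle of a proximal, strongly irreducible representation. They apply to $\mathsf a$ because its coordinates can be chosen among such cocycles and logarithms of moduli of characters of $\mathsf G$.

In case 3, $S_k-k\vec\gamma$ is a martingale plus a bounded term. Its increments are dominated by i.i.d.\ square integrable variables. By Breiman's law of large numbers, the averages of their conditional covariances converge to $\Phi=\iint\mathsf a_0\otimes\mathsf a_0\,d\mu\,d\mathsf m$. The martingale invariance principle \cite{HH} then shows that $S_k-k\vec\gamma$, diffusively rescaled, converges to a Brownian motion with covariance $\Phi$.

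\subsection{Proof of Theorem \ref{thm:ergodic}}\label{app:ergodic}

The determinant of $\Id+\rho H_mH_m^\dagger$ is at least $1+\rho\sum_j|\zeta_{1,j}|^2$, and the first row of $H_m$ contains a copy of each $\zeta_t$. So the capacity is infinite if (H2) fails. Assume (H2) from now on.

Let $Z_n(\lambda)=\tr\bigl(T_n(\lambda)\cdots T_1(\lambda)\,\Id\bigr)$. Let $\hat H_n$ be the matrix with rows indexed by $1-d,\dots,n$ whose $j$-th block column is $\zeta^j$, placed in rows $j-d,\dots,j$, for $1\le j\le n$. Writing $\Pi_I$ for coordinate projections, we claim that
\begin{equation}\label{eq:Z}
Z_n(\lambda)=\det M_n,\qquad
M_n=\hat H_n\hat H_n^\dagger+\lambda\Pi_{[1-d,n-d]}+\Pi_{[1-d,0]}+\Pi_{[n-d+1,n]} .
\end{equation}

The identity comes from the usual exterior-algebra expansion of a determinant. We have $M_n=WW^\dagger$, where $W$ has three groups of columns: the first $d$ basis vectors; the vectors $h_0,\dots,h_K$ of each cell $j$, placed in rows $j-d,\dots,j$; and the last $d$ basis vectors. A maximal minor of $W$ is given by subsets $I,J_1,\dots,J_n,I'$ of these columns. No cell after $j$ touches row $j-d$. By induction on $n$,
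\[
e_I\wedge h_{J_1}\wedge\dots\wedge h_{J_n}=e_{1-d}\wedge\dots\wedge e_{n-d}\wedge x+y ,
\]
where $x$ is $V_{n,J_n}\cdots V_{1,J_1}e_I$ translated to the last $d$ rows, and every term of $y$ lacks one of $e_{1-d},\dots,e_{n-d}$. So the minor is, up to sign, the coordinate of $x$ indexed by the complement of $I'$. By the Cauchy--Binet formula, $\det M_n$ is the sum over $J_1,\dots,J_n$ of the squared Frobenius norms of $V_{n,J_n}\cdots V_{1,J_1}$. This sum is $Z_n(\lambda)$.

The map $\Psi=T_n\cdots T_1$ preserves positive semidefiniteness. Hence $-\Psi\Id\le\Psi X\le\Psi\Id$ whenever $-\Id\le X\le\Id$, and $\|\Psi\|$ is comparable to $Z_n$ with constants depending only on $d$. Since $\Psi\Id\le Z_n\Id$, the sequence $\E\log Z_n$ is subadditive. Therefore
\begin{equation}\label{eq:inf}
\gamma(T(\lambda))=\lim_n\frac1n\E\log Z_n(\lambda)=\inf_n\frac1n\E\log Z_n(\lambda).
\end{equation}

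Take $n=m+d$ and $\lambda>0$. The principal submatrix of $M_n$ on rows $1,\dots,m$ is $G_m(\lambda)$. Let $\partial$ be the set of the other $2d$ rows. Since $M_n\ge\Pi_\partial$, the Schur complement of $G_m(\lambda)$ is at least $\Id$. It is also at most the principal submatrix of $M_n$ on $\partial$. By Hadamard's inequality,
\[
\det G_m(\lambda)\le Z_{m+d}(\lambda)\le\det G_m(\lambda)\prod_{i\in\partial}(M_{m+d})_{ii}.
\]
This extends to $\lambda=0$ by continuity. By (H2), the expected logarithm of the last product is bounded uniformly in $m$. Point 1 follows.

By \eqref{eq:Z}, $Z_n(\lambda)$ is continuous and non-decreasing in $\lambda$. Using monotone convergence and exchanging two infima in \eqref{eq:inf}, we get $\gamma(T(\lambda))\downarrow\gamma(T(0))$ as $\lambda\downarrow0$.

Finally, row $i$ of $H_m$ is at distance at least $|\zeta_{i,i}|$ from the span of the later rows, and at least $|\zeta_{i,i+d}|$ from the span of the earlier rows. So $\det G_m(0)$ is at least $\prod_i|\zeta_{i,i}|^2$ and at least $\prod_i|\zeta_{i,i+d}|^2$. This completes point 2.\qed

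\begin{rmk}
If each base station has $r$ antennas, replace $e_0$ by the $r$ basis vectors of the first station, both in $h_0$ (which becomes $r$ columns) and in $\iota$. The same proof gives $\Capa(\rho)=r\log\rho+\gamma(T(1/\rho))$ and $\gamma(T(1/\rho))\downarrow\gamma(T(0))$. This includes the square block channels set aside in the high-SNR theorem of \cite{HHS}.
\end{rmk}

\subsection{Counting small singular values}\label{app:count}

From now on we assume (H3) and fix one of the hypotheses \Hp{p} or \Hp{\exp}.

A random variable is called \emph{tame} if it is in $L^p$, respectively if it has some exponential moment. A sequence $\ell_m$ of random variables is called \emph{small} if $\ell_m^+/m^{1/p}\to0$ in probability, respectively if $\P(\ell_m>C\log m)\to0$ for some $C$. Sums and positive multiples of small sequences are small. So are $\log m$ and the maximum of $O(m)$ identically distributed tame variables.

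If $\tau$ is a stopping time for $(\zeta^j)$ with an exponential tail, then
\begin{equation}\label{eq:stopped}
\Sigma=\sum_{j\le\tau}(1+Y_j)\quad\text{is tame.}
\end{equation}
Indeed, $\|\Sigma\|_p\le\|1+Y\|_p\sum_j\P(\tau\ge j)^{1/p}$. In the exponential case, $\E e^{a\Sigma}\le\sum_k\P(\tau=k)^{1/2}(\E e^{2a(1+Y)})^{k/2}$, which is finite for small $a$.

For a linear map $X$, let $\cN(X,L)$ be the largest dimension of a subspace on which $|Xv|\le e^{-L}|v|$. Thus $\cN_m(L)=\cN(X_m,L)$, where $X_mu=uH_m$. For two sequences of random non-increasing functions, write $f_m\approx g_m$ if there are a constant $C$ and a small sequence $\ell_m\ge1$ such that
\[
f_m(L+\ell_m)\le g_m(L)+C\quad\text{and}\quad g_m(L+\ell_m)\le f_m(L)+C\qquad\text{for all }L\ge\ell_m .
\]
This is an equivalence relation, and it is compatible with sums. By the min-max principle, the class of $\cN(X,\cdot)$ is unchanged if we
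\begin{itemize}
\item compose $X$, on either side, with an invertible map $E$ for which $\nn(E)$ is small;
\item restrict $X$ to a subspace of bounded codimension;
\item replace $X$ by $X\oplus\Id$.
\end{itemize}

The first lemma converts estimates in probability into estimates of moments.

\begin{lem}\label{lem:renewal}
If $\P(\cN_m(L)>C)\le1/2$, then $\|\cN_{km}(L)\|_2\le3k(C+2d+1)$ for all $k\ge1$. In particular, $\nu(L)\le3(C+2d+1)/m$.
\end{lem}

\begin{proof}
Let $t_0=0$ and $t_{i+1}=d+\min\{t>t_i:\cN_{(t_i,t]}(L)>C\}$. The count $\cN_{(s,t]}$ depends only on $\zeta^{s+1},\dots,\zeta^{t+d}$. So the $t_i$ are stopping times with i.i.d., possibly infinite, increments. Each increment exceeds $m$ with probability at least $1/2$.

By interlacing, every subinterval of $(t_i,t_{i+1}]$ has count at most $C+d+1$. By \eqref{eq:add}, $\cN_{km}(L)$ is at most $C+2d+1$ times the number of intervals $(t_i,t_{i+1}]$ that meet $[1,km]$. That number is at most the index of the $k$-th increment exceeding $m$. This index is a sum of $k$ geometric variables, each of $L^2$ norm at most $\sqrt6$.
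\end{proof}

The second lemma treats a single chain. It is a version of the crossing bounds of \cite{KV}, with a variational proof. For a real sequence $x$, define $D_x:\C^{n+1}\to\C^n$ by
\[
(D_xv)_j=v_j-e^{x_j-x_{j-1}}v_{j-1},\qquad1\le j\le n .
\]
A \emph{hill} of height $L>0$ is an interval $[a,b]$ containing a point $t$ with $x_t\ge L+\max(x_a,x_b)$. Let $U_n(x,L)$ be the largest number of hills of height $L$ in $[0,n]$ with disjoint interiors. We use the same notation for functions of a real variable.

Hills can be counted greedily. Put $\theta_0=0$ and
\[
\theta_{2i+1}=\min\Bigl\{t>\theta_{2i}:x_t-\min_{[\theta_{2i},t]}x\ge L\Bigr\},\quad
\theta_{2i+2}=\min\Bigl\{t>\theta_{2i+1}:\max_{[\theta_{2i+1},t]}x-x_t\ge L\Bigr\}.
\]
Each interval $[\theta_{2i},\theta_{2i+2}]$ contains a hill. Conversely, a hill that starts at or after $\theta_{2i}$ ends at or after $\theta_{2i+2}$. Hence
\begin{equation}\label{eq:greedy}
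U_n(x,L)=\max\{i:\theta_{2i}\le n\}.
\end{equation}

\begin{lem}\label{lem:scalar}
Let $\delta=\max_{1\le j\le n}|x_j-x_{j-1}|$. For $L>0$,
\[
\cN\bigl(D_x,L+\delta+\log(n+1)\bigr)-2\le U_n(x,L)\le\cN(D_x,L-\log2).
\]
\end{lem}

\begin{proof}
To a hill $[a,b]$ attach the vector $v_j=e^{x_j}\mathbf 1_{\{a\le j<b\}}$. Then $D_xv$ is supported on $\{a,b\}$, and $|D_xv|^2\le2e^{-2L}|v|^2$. For hills with disjoint interiors these vectors have disjoint supports, and each index lies in the support of at most two of their images. On their span, $|D_xv|\le2e^{-L}|v|$. This proves the right-hand inequality.

For the other one, impose $v_n=0$ and $v_{\theta_{2i}}=0$ whenever $\theta_{2i}\le n$. These are at most $U_n(x,L)+2$ conditions. Let $y=D_xv$. For $k\le n$,
\begin{align*}
v_k&=\sum_{\theta_{2i}<j\le k}e^{x_k-x_j}y_j&&\text{if }\theta_{2i}\le k<\theta_{2i+1},\\
v_k&=-\sum_{k<j\le\min(\theta_{2i+2},n)}e^{x_k-x_j}y_j&&\text{if }\theta_{2i+1}\le k<\theta_{2i+2}.
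\end{align*}
In every term, $x_k-x_j\le L+\delta$. So $|v|<(n+1)e^{L+\delta}|y|$ for every non-zero $v$ that satisfies the conditions.
\end{proof}

The third lemma uses the notation of Appendix \ref{app:known}.

\begin{lem}\label{lem:drift}
Suppose that $\nn(g_1)$ is tame. If $\phi$ is a linear form on $\mathfrak a$ with $\phi(\vec\gamma)>0$, then $\max_{0\le i\le k\le n}\phi(S_i-S_k)$ is small.
\end{lem}

\begin{proof}
For $p<2$ this follows from Theorem \ref{thm:known}.2. Otherwise, by Theorem \ref{thm:known}.3, $\phi(S_k)=\xi_1+\dots+\xi_k$ up to a bounded error. Here $\E(\xi_i\mid g_1,\dots,g_{i-1})=c:=\phi(\vec\gamma)$ and $|\xi_i|\le Z_i:=C(1+\nn(g_i))$.

In the exponential case, for a small fixed $\theta>0$,
\[
\E(e^{-\theta\xi_i}\mid g_1,\dots,g_{i-1})\le1-\theta c+\theta^2\E(Z_1^2e^{\theta Z_1})\le1 .
\]
Apply the maximal inequality for supermartingales from each of the $n$ starting times. A drop larger than $2\theta^{-1}\log n$ then has probability at most $1/n$.

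For $p\ge2$, fix $\varepsilon>0$ and put $b=\varepsilon n^{1/p}$ and $\theta=(\log n)/(2pb)$. Replace $\xi_i$ by $\max(\xi_i,-b)$. With probability tending to one, this changes none of the first $n$ terms. Since $\theta e^{\theta b}\to0$, the conditional expectation above is at most $1-\theta c+\theta^2e^{\theta b}\E Z_1^2\le1$ for large $n$. So a drop larger than $2\theta^{-1}\log n=4p\varepsilon n^{1/p}$ has probability tending to zero.
\end{proof}

\subsection{Reduction of the strip to single chains}\label{app:walks}

The following proposition is the main step. Throughout, $n=m+d$.

\begin{prop}\label{prop:walks}
There are a finite set $\mathcal Z$, possibly empty, and real random sequences $x^t$, $t\in\mathcal Z$, with $x_0^t=0$, such that
\[
\cN_m\approx\sum_{t\in\mathcal Z}U_n(x^t,\cdot).
\]
They have the following properties.
\begin{enumerate}
\item Under \Hp{p} with $p<2$, $\max_{j\le n}|x_j^t|$ is small.
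\item Under \Hp{2}, the process $s\mapsto(x^t_{\lfloor ns\rfloor}/\sqrt n)_{t\in\mathcal Z}$ converges in law, locally uniformly, to a centered Brownian motion $(\beta^t)_{t\in\mathcal Z}$. The variances $\sigma_t^2=\E\beta^t(1)^2$ add up to $\sigma^2$. If $\sigma_t=0$, then $x^t$ is bounded by a constant.
\end{enumerate}
\end{prop}

The proof takes the rest of this subsection.

\emph{Step 1: removing the common factor.}
Write $P(z)=\sum_kP_kz^k$, and let $\tilde H$ be the channel with fading $\tilde\zeta^j$. By \eqref{eq:uH},
\[
uH_m=\tilde u\tilde H_{m+q},\qquad \tilde u_i=\sum_kP_ku_{i-q+k}.
\]
The map $u\mapsto\tilde u$ is a composition of $q$ maps of the form $u\mapsto(u_{i-1}-zu_i)_i$. Each of them is bounded. On sequences supported in $[1,m+q]$, each has an inverse of norm at most $m+q+1$: solve from the left if $|z|\ge1$ and from the right otherwise. The range of $u\mapsto\tilde u$ has codimension $q$. So the counting functions of $H_m$ and $\tilde H_{m+q}$ are equivalent.

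Since $\zeta_0\ne0$, we have $P(0)\neq0$, and $\tilde\zeta$ satisfies the same moment hypothesis as $\zeta$. It also has the same rank, and $n$ is unchanged. If $q=d$, then $\tilde H$ is block diagonal and $\cN_m\approx0$, so we take $\mathcal Z=\emptyset$. We may thus assume that $P=1$ and $d\ge1$.

\emph{Step 2: irreducibility.}
Let $\mathcal S$ be the set of points in the support of the law of $\zeta$ with $\zeta_0\ne0$ and $\zeta_d\ne0$. It has full measure. For $\zeta\in\mathcal S$, call $(u_1,\dots,u_d)$ a \emph{$\zeta$-successor} of the state $(u_0,\dots,u_{d-1})$ if $\sum_tu_t\zeta_t=0$. A state has at most one $\zeta$-successor, and the successor of a non-zero state is non-zero.

The next lemma extends the classical fact that two companion matrices with no common eigenvalue act irreducibly \cite{BH}.

\begin{lem}\label{lem:rigid}
Assume $P=1$. Let $W\neq0$ be a subspace of $\C^d$ such that every $s\in W$ has, for every $\zeta\in\mathcal S$, a $\zeta$-successor in $W$. Then $W=\C^d$ and every $\zeta\in\mathcal S$ has rank one.
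\end{lem}

\begin{proof}
Let $e=(0,\dots,0,1)$, and suppose that $e\notin W$. Two successors of the same state differ by a multiple of $e$. So the successor of $s\in W$ does not depend on $\zeta$, and it defines a linear map of $W$ into itself. An eigenvector with eigenvalue $z$ is proportional to $(1,z,\dots,z^{d-1})$. Then $\zeta(z)=0$ for all $\zeta\in\mathcal S$, which contradicts $P=1$.

So $e\in W$. Its iterated successors $(0,\dots,0,1,*,\dots,*)$ span $\C^d$, so $W=\C^d$. The equation $\sum_tu_t\zeta_t=0$ then has a $d$-dimensional space of solutions, so $\zeta$ has rank one.
\end{proof}

\emph{Step 3: rank at least two.}
Suppose that some $\zeta\in\mathcal S$ has rank at least two. Consider the states that can be continued by successors along every finite word in $\mathcal S$. They form a subspace that is stable under successors, so by Lemma \ref{lem:rigid} this subspace is zero.

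If a non-zero state can be continued along a given word, we can therefore lengthen the word so that it no longer can. This lowers the dimension of the space of states that can be continued. After at most $d$ such steps we obtain a word, of length $w$ say, along which only the zero state can be continued. For this word the map
\[
(u_{1-d},\dots,u_w)\mapsto\Bigl(\sum_tu_{j-d+t}\zeta_t^j\Bigr)_{1\le j\le w}
\]
is injective. By continuity there is $c>0$ such that, for random $\zeta^1,\dots,\zeta^w$, this map has smallest singular value at least $c$ with positive probability. Cut the cells into blocks of length $w$, and call a block good when this event occurs for it.

Let $y=uH_m$ and $s_j=(u_{j-d+1},\dots,u_j)$. Then $s_0=0$, and $|s_j|\le|y|/c$ at the end of each good block. Solving \eqref{eq:uH} for $u_j$ gives
\[
|s_j|+|y|\le e^{1+Y_j}(|s_{j-1}|+|y|).
\]
The sums of $1+Y_j$ between the ends of successive good blocks are i.i.d., and they are tame by \eqref{eq:stopped}. Hence $|u|\le e^{\ell_m}|y|$ with $\ell_m$ small. So $\cN_m\approx0$, and we take $\mathcal Z=\emptyset$.

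\emph{Step 4: a first-order system.}
From now on $\zeta$ has rank one, so that $|(uH_m)_j|=|\sum_tc_t^ju_{j-d+t}|$. The $\zeta^j$-successor of $s$ is $A_js$, and $\nn(A_j)\le C(1+Y_j)$. By Lemma \ref{lem:rigid}, the support of $A_1$ acts irreducibly on $\C^d$. Define $D:(\C^d)^{n+1}\to(\C^d)^n$ by
\[
(Ds)_j=s_j-A_js_{j-1},\qquad1\le j\le n .
\]
We claim that $\cN_m\approx\cN(D,\cdot)$.

Let $(u_{1-d},\dots,u_0)=s_0$, and let $u_j$ be the last coordinate of $s_j$ for $j\ge1$. Let $\epsilon$ collect the first $d-1$ coordinates of all the $(Ds)_j$. Each coordinate of $s$ is a coordinate of $u$ plus fewer than $d$ coordinates of $\epsilon$. So $s\mapsto(u,\epsilon)$ is a bijection that is bounded, with its inverse, in terms of $d$.

The last coordinates of $Ds$ equal $\hat Xu+E\epsilon$, where $(\hat Xu)_j=\sum_tc^j_tu_{j-d+t}/c_d^j$ and $\log^+\|E\|$ is small. A row operation turns $D$ into $\hat X\oplus\Id$. Restricting $\hat X$ to vectors supported in $[1,m]$ and multiplying row $j$ by $c_d^j$ gives a map with the same singular values as $X_m$. This proves the claim.

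\emph{Step 5: triangular form.}
Let $\mathsf G'\subset GL_d(\C)$ be the real Zariski closure of the semigroup generated by the support of $A_1$. It is a group. The fixed vectors of its unipotent radical form a non-zero invariant complex subspace, which must be $\C^d$. So $\mathsf G'$ is reductive. Let $\mathsf G$ be its Zariski identity component.

Let $0=\tau_0<\tau_1<\cdots$ be the times $j$ at which $A_j\cdots A_1\in\mathsf G$. They are the return times of a random walk on the finite group $\mathsf G'/\mathsf G$, so $\tau_1$ has an exponential tail. The matrices $g_i=A_{\tau_i}\cdots A_{\tau_{i-1}+1}$ are i.i.d., with a law $\mu$, and $\nn(g_1)$ is tame by \eqref{eq:stopped}. Every product of elements of the support of $A_1$ that lies in $\mathsf G$ is a product of elements of the support of $\mu$. These products are Zariski dense in $\mathsf G$, so Appendix \ref{app:known} applies.

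Choose $k_0\in\mathsf K$ such that $\eta_0=k_0\eta_*$ lies in the support of $\mathsf m$. The Iwasawa decomposition defines $k_i\in\mathsf K$ and $b_i$ recursively by
\[
g_ik_{i-1}=k_ib_i,\qquad b_i\in\exp(S_i-S_{i-1})\,\mathsf U .
\]
Take a basis $f_1,\dots,f_d$ of $\C^d$ consisting of eigenvectors of $\mathfrak a$, with weights $\chi_1,\dots,\chi_d$ ordered so that $\chi_t(\vec\gamma)$ is non-increasing in $t$. We write matrices in this basis.

An element of $\mathsf U$ adds to $f_t$ a combination of vectors $f_s$ for which $\chi_s-\chi_t$ is a non-empty sum of positive roots. By Theorem \ref{thm:known}.1,
\begin{equation}\label{eq:triangular}
(b_i)_{tt}=e^{\chi_t(S_i-S_{i-1})},\qquad
(b_i)_{st}=0\quad\text{if }s\ne t\text{ and }\chi_s(\vec\gamma)\le\chi_t(\vec\gamma).
\end{equation}
In particular, coordinates with the same growth rate are not coupled.

For $\tau_i\le j<\tau_{i+1}$, put
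\[
F_j=A_j\cdots A_{\tau_i+1}k_i,\qquad x_j^t=\chi_t(S_i),
\]
and let $B_j=F_j^{-1}A_jF_{j-1}$. Then $B_j=b_i$ if $j=\tau_i$, and $B_j=\Id$ at all other times. By \eqref{eq:stopped}, the maxima of $\nn(F_j)$ and $\nn(B_j)$ over $j\le n$ are small. We may therefore replace $A_j$ by $B_j$ in $D$.

\emph{Step 6: elimination.}
Group the variables of $D$ by their coordinate $t$. By \eqref{eq:triangular}, $D$ becomes a $d\times d$ block upper triangular matrix with diagonal blocks $D_{x^t}$. The other blocks have small $\log^+$ norms.

In block $t$, impose $v_n=0$ if $\chi_t(\vec\gamma)>0$, and $v_0=0$ otherwise. These are $d$ conditions. Each diagonal block is now invertible, and its inverse has entries $\pm e^{x^t_k-x^t_j}$, with $k<j$ in the first case and $k\ge j$ in the second. If $\chi_t(\vec\gamma)\ne0$, Lemma \ref{lem:drift}, applied to $\pm\chi_t$, shows that this inverse has small $\log^+$ norm.

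Collect the indices $t$ according to the sign of $\chi_t(\vec\gamma)$, and let $\mathcal Z=\{t:\chi_t(\vec\gamma)=0\}$. Then
\[
D=\begin{pmatrix}D_+&E_1&E_2\\0&D_0&E_3\\0&0&D_-\end{pmatrix}
=\begin{pmatrix}\Id&0&E_2\\0&\Id&E_3\\0&0&D_-\end{pmatrix}
\begin{pmatrix}\Id&0&0\\0&D_0&0\\0&0&\Id\end{pmatrix}
\begin{pmatrix}D_+&E_1&0\\0&\Id&0\\0&0&\Id\end{pmatrix}.
\]
The outer factors are block triangular with at most $d$ diagonal blocks, all with controlled inverses, so their $\nn$ is small. By \eqref{eq:triangular}, $D_0$ is the direct sum of the restricted $D_{x^t}$, $t\in\mathcal Z$. Lemma \ref{lem:scalar} now gives $\cN_m\approx\sum_{t\in\mathcal Z}U_n(x^t,\cdot)$.

\emph{Step 7: the fluctuations.}
Property 1 follows from Theorem \ref{thm:known}.2. Assume \Hp{2}. The invariance principle for $S_i$ and the law of large numbers for $\tau_i$ give the convergence in property 2, with
\[
\sigma_t^2=\frac1{\E\tau_1}\iint\chi_t(\mathsf a_0)^2\,d\mu\,d\mathsf m .
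\]
If $\sigma_t=0$, then by continuity $\chi_t(\mathsf a_0)$ vanishes on $\mathrm{supp}\,\mu\times\mathrm{supp}\,\mathsf m$. The support of $\mathsf m$ contains $\eta_0$ and is invariant under the support of $\mu$. Hence
\begin{equation}\label{eq:bounded}
|\chi_t(S_i)|\le2\sup|\chi_t\circ\psi|\qquad\text{for every sequence }g_1,g_2,\ldots\text{ in }\mathrm{supp}\,\mu .
\end{equation}

It remains to identify $\sum_t\sigma_t^2$. With $\Delta_j=\mathrm{diag}(e^{x_j^1},\dots,e^{x_j^d})$,
\[
A_n\cdots A_1=F_n\Delta_n\,Q_n\cdots Q_1F_0^{-1},\qquad Q_j=\Delta_j^{-1}B_j\Delta_{j-1}.
\]
Each $Q_j$ is unipotent and upper triangular. Its off-diagonal entry $e^{x^t_{j-1}-x_j^s}(B_j)_{st}$ vanishes unless $\chi_s(\vec\gamma)>\chi_t(\vec\gamma)$. By Lemma \ref{lem:drift} for $\chi_s-\chi_t$, all these entries are at most $e^{\ell_n}$ in modulus, with $\ell_n\ge0$ small. So $\nn(Q_n\cdots Q_1)\le C(\ell_n+\log n)$.

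It follows that $(\kappa_i(n))_i$ differs by $o(\sqrt n)$, in probability, from the decreasing rearrangement of $(x_n^t)_t$. Hence $\gamma_t=\chi_t(\vec\gamma)/\E\tau_1$, and \eqref{eq:sigma} converges in law to $\sum_{t\in\mathcal Z}\beta^t(1)^2$. The mean of this variable is $\sum_t\sigma_t^2$. This proves Proposition \ref{prop:walks}.\qed

\subsection{Proof of Theorem \ref{thm:dos}}\label{app:dos}

\emph{Points 1 and 3.}
In these cases $\max_{j\le n}|x_j^t|$ is small, so there is no hill above a small height. By Proposition \ref{prop:walks}, there are a constant $C$ and a small sequence $\ell_m$ such that $\cN_m(L)\le C$ for $L\ge\ell_m$.

Under \Hp{p}, take $m=\lceil\Theta L^p\rceil$ with $\Theta$ fixed but arbitrarily large. Under \Hp{\exp}, take $m=\lceil e^{aL}\rceil$ with $a>0$ small. In both cases $\P(\ell_m>L)\to0$. Lemma \ref{lem:renewal} gives $\nu(L)\le3(C+2d+1)/m$ for large $L$, which is the claim.

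\emph{Point 2.}
Let $C$ and $\ell_m$ come from the equivalence in Proposition \ref{prop:walks}, with $p=2$. Fix $\Theta>0$ and take $n=\lfloor\Theta L^2\rfloor$ and $m=n-d$. Then $\ell_m/L\to0$ in probability.

We first show that $\cN_m(L)$ is bounded in $L^2$ as $L\to\infty$. Choose $\Theta_0>0$ so small that
\[
\P\Bigl(\max_t\sup_{s\le\Theta_0}|\beta^t(s)|\ge1/8\Bigr)<1/4 ,
\]
and let $m_0=\lfloor\Theta_0L^2\rfloor-d$. For large $L$, with probability at least $1/2$, we have $\ell_{m_0}\le L/2$ and no $x^t$ has a hill of height $L/2$ in $[0,m_0+d]$. On this event $\cN_{m_0}(L)\le C$. Since $m/m_0$ is bounded, Lemma \ref{lem:renewal} gives the $L^2$ bound.

By Skorokhod's representation theorem, we may assume that $x^t_{\lfloor sL^2\rfloor}/L\to\beta^t(s)$ uniformly on $[0,\Theta]$, in probability. A uniform perturbation of size $\varepsilon'$ changes the height of a hill by at most $2\varepsilon'$. So for each $\varepsilon\in(0,1)$, with probability tending to one,
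\[
\sum_tU_\Theta(\beta^t,1+\varepsilon)-C\le\cN_m(L)\le\sum_tU_\Theta(\beta^t,1-\varepsilon)+C .
\]

By \eqref{eq:greedy}, $\Theta\mapsto U_\Theta(\beta^t,h)$ is a renewal counting process when $\sigma_t>0$. By L\'evy's theorem, each half of a cycle is the hitting time of $h$ by a reflected Brownian motion of variance $\sigma_t^2$. That time has mean $h^2/\sigma_t^2$. Thus $U_\Theta(\beta^t,h)$ is integrable, and the renewal theorem gives
\[
\frac1\Theta\E U_\Theta(\beta^t,h)\xrightarrow[\Theta\to\infty]{}\frac{\sigma_t^2}{2h^2}.
\]
This also holds when $\sigma_t=0$, since the count is then zero.

The $L^2$ bound allows us to take expectations in the two-sided inequality. Together with \eqref{eq:nu}, it yields
\begin{align*}
\liminf_{L\to\infty}L^2\nu(L)&\ge\frac1\Theta\Bigl(\sum_t\E U_\Theta(\beta^t,1+\varepsilon)-C-d\Bigr),\\
\limsup_{L\to\infty}L^2\nu(L)&\le\frac1\Theta\Bigl(\sum_t\E U_\Theta(\beta^t,1-\varepsilon)+C+d\Bigr).
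\end{align*}
Let $\Theta\to\infty$ and then $\varepsilon\to0$. Both bounds tend to $\sum_t\sigma_t^2/2=\sigma^2/2$.\qed

\subsection{Proof of Proposition \ref{prop:positive}}\label{app:positive}

We use the notation of Appendix \ref{app:walks}. Suppose that $\sigma=0$, and take $t\in\mathcal Z$. The eigenvalues of $A_1$ are the zeros of $c^1(z)$. So the support of $A_1$ contains a matrix with no eigenvalue of modulus one. Its first power that lies in $\mathsf G$ is an element $g$ of the support of $\mu$, and $g$ has the same property.

Apply \eqref{eq:bounded} to the constant sequence $g_i=g$. Let $v=k_0f_t$ and $W=k_0\,\mathrm{span}(f_1,\dots,f_{t-1})$. Since $g^ik_0=k_ib_i\cdots b_1$, the distance from $g^iv$ to $g^iW$ is comparable to $e^{\chi_t(S_i)}$. It therefore stays bounded away from $0$ and $\infty$.

Let $E^s$ be the contracting subspace of $g$. If $v\in W+E^s$, this distance tends to $0$. Otherwise there is a linear form $\varphi$ that vanishes on $W+E^s$ and has $\varphi(v)=1$. Then $\|\varphi\circ g^{-i}\|\to0$, and the distance is at least $1/\|\varphi\circ g^{-i}\|$, so it tends to $\infty$. Both cases are contradictory.\qed

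\begin{thebibliography}{99}

\bibitem{Wyner} A.~D. Wyner, ``Shannon-theoretic approach to a Gaussian cellular multiple-access channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, 1994.

\bibitem{LZS} N.~Levy, O.~Zeitouni and S.~Shamai (Shitz), ``On information rates of the fading Wyner cellular model via the Thouless formula for the strip,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010; arXiv:0806.2991.

\bibitem{LSSZ} N.~Levy, O.~Somekh, S.~Shamai (Shitz) and O.~Zeitouni, ``On certain large random Hermitian Jacobi matrices with applications to wireless communications,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009; arXiv:0806.2674.

\bibitem{HHS} W.~Hachem, A.~Hardy and S.~Shamai (Shitz), ``Mutual information of wireless channels and block-Jacobi ergodic operators,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019; arXiv:1811.04734.

\bibitem{Dyson} F.~J. Dyson, ``The dynamics of a disordered linear chain,'' \emph{Phys. Rev.}, vol.~92, 1953.

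\bibitem{KV} M.~Kotowski and B.~Vir\'ag, ``Dyson's spike for random Schroedinger operators and Novikov--Shubin invariants of groups,'' \emph{Comm. Math. Phys.}, vol.~352, 2017; arXiv:1602.06626.

\bibitem{DSS} J.~De~Moor, C.~Sadel and H.~Schulz-Baldes, ``Footprint of a topological phase transition on the density of states,'' arXiv:2303.09816, 2023.

\bibitem{GG} G.~Giacomin and R.~L. Greenblatt, ``Lyapunov exponent for products of random Ising transfer matrices: the balanced disorder case,'' arXiv:2105.00018, 2021.

\bibitem{CGGH} O.~Collin, G.~Giacomin, R.~L. Greenblatt and Y.~Hu, ``On the Lyapunov exponent for the random field Ising transfer matrix, in the critical case,'' arXiv:2501.08797, 2025.

\bibitem{Narula} A.~Narula, \emph{Information Theoretic Analysis of Multiple-Antenna Transmission Diversity}, Ph.D. thesis, MIT, 1997.

\bibitem{BMF} P.~W. Brouwer, C.~Mudry and A.~Furusaki, ``Density of states in coupled chains with off-diagonal disorder,'' \emph{Phys. Rev. Lett.}, vol.~84, 2000; arXiv:cond-mat/9904200.

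\bibitem{BQ} Y.~Benoist and J.-F. Quint, ``Central limit theorem for linear groups,'' \emph{Ann. Probab.}, vol.~44, pp.~1308--1340, 2016.

\bibitem{BQbook} Y.~Benoist and J.-F. Quint, \emph{Random Walks on Reductive Groups}, Springer, 2016.

\bibitem{CDJ} C.~Cuny, J.~Dedecker and C.~Jan, ``Limit theorems for the left random walk on $GL_d(\R)$,'' \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, vol.~53, 2017; arXiv:1603.02217.

\bibitem{HH} P.~Hall and C.~C. Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.

\bibitem{BH} F.~Beukers and G.~Heckman, ``Monodromy for the hypergeometric function ${}_nF_{n-1}$,'' \emph{Invent. Math.}, vol.~95, 1989.

\end{thebibliography}

\end{document}
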